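\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Reg{{\rm Reg}}
\def\Ker{{\rm Ker}}
\def\Img{{\rm Im}}
\def\id{{\rm id}}
\def\res{{\rm res}}
\def\ZP{\mathcal{ZP}}
\def\lu{\rightharpoonup}
\def\ru{\leftharpoonup}
\def\ep{\varepsilon}
\def\pf{\noindent{\bf Proof:} }

\title{\textbf{\textsc{Lazy cohomology: the Kac-Schauenburg sequence
as a kernel-cokernel sequence}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kac-Schauenburg exact sequence, established
by Bichon and Carnovale for the lazy cohomology of a double crossed
product of arbitrary Hopf algebras over a commutative ring. The sequence
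is identified with the kernel-cokernel sequence of two composable group
morphisms: the coboundary operator and a restriction map on lazy
$2$-cocycles.
\end{abstract}

\section*{Introduction}

In 1968 G.~I.~Kac \cite{Kac} attached to an exact factorization of a
finite group an exact sequence, which ties the cohomology of the group to
that of its two factors and to a family of Hopf algebra extensions. For
cocommutative Hopf algebras Sweedler's cohomology \cite{Sw} is available,
and Grunenfelder and Mastnak \cite{GM} derived a sequence of the same kind
from a short exact sequence of double complexes.

Without cocommutativity this method does not apply, since even the
$2$-cocycles may fail to form a group. Those that commute with the
multiplication, now called lazy, do form a group, and Schauenburg used
them to generalize Kac's sequence \cite[Theorem 6.5.1]{Sc}. Bichon and
Carnovale then proved \cite[Theorem 4.2]{BC} that for every double crossed
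product $H=B\bowtie A$, with no finiteness assumption, there is an exact
sequence
\[
1\to H^1_L(H)\to H^1_L(B)\times H^1_L(A)\to \ZP(H)
\to H^2_L(H)\to H^2_L(B)\times H^2_L(A),
\]
where $\ZP(H)$ is the group of central pairings. Their proof constructs
the arrows one at a time and checks exactness separately at each term. At
$H^2_L(H)$ it changes the representing cocycle twice before extracting a
pairing from it.

\medskip

Our purpose is to obtain the whole sequence at once. Let $\rho$ restrict
a lazy cocycle on $H$ to the three subcoalgebras $B\otimes B$,
$B\otimes A$ and $A\otimes A$ of $H\otimes H$, and let $\partial$ be the
coboundary operator. We show that the five groups above are, in order,
\[
\Ker(\partial),\quad \Ker(\rho\partial),\quad \Ker(\rho),\quad
{\rm Coker}(\partial),\quad {\rm Coker}(\rho\partial).
\]
Exactness then holds as it does for any two composable morphisms. The
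first and fourth identifications are definitions, the second and fifth are
read off from one formula, and the third is a short associativity
argument. No cocycle has to be moved within its class. Nor is it necessary
to check that the central pairings form a group, or that the second arrow
is a morphism with values in that group: both facts come out of the proof.

\medskip

The theorem and its maps are those of \cite{BC}, and the ingredients used
here have precedents. The restriction to $B\otimes A$ is the cochain used
to normalize cocycles in \cite[Lemma 6.2.7]{Sc} and \cite[Lemma 4.6]{BC}.
The description of $\Ker(\rho)$ is implicit in
\cite[Lemmas 4.4 and 4.7]{BC}. Our proof of it combines the usual argument
for algebra factorizations (\cite[Section 7.2]{Ma}, \cite{CSV}; see
\cite{BG} for twisting maps and Galois objects over such products) with
the idea of Light's associativity test \cite[Section 1.2]{CP}. The
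kernel-cokernel sequence is standard. What we contribute is the
observation that the theorem is this sequence for the pair
$(\partial,\rho)$. None of the results just quoted is assumed below.

\medskip

Section \ref{lazy} constructs the lazy cohomology groups. Section \ref{KS}
contains the theorem and its proof, followed by the Schur-Yamazaki formula
as an application.

\subsection*{Notation and conventions}

We work over a commutative ring $k$. The product, coproduct and counit of
a Hopf algebra are $m$, $\Delta$ and $\ep$, with
$\Delta(x)=x_1\otimes x_2$. Inverses and commutation of linear maps on a
coalgebra always refer to the convolution product $*$, and a linear form
is also regarded as a map with values in any $k$-algebra. Two immediate
rules will be used repeatedly.
\begin{itemize}
\item[(R1)] Precomposition with a coalgebra map, in particular
restriction to a subcoalgebra, preserves convolution products, units and
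inverses.
\item[(R2)] A linear form that commutes with a linear map $u$ commutes
with $f\circ u$ for every linear map $f$.
\end{itemize}

\section{Lazy cocycles}\label{lazy}

Let $H$ be a Hopf algebra. This section recalls the definitions of
\cite[Section 1]{BC} and proves the known facts needed to make sense of
them.

\begin{definition}
A linear form on $H$ is \textbf{lazy} if it commutes with $\id_H$, and a
linear form on $H\otimes H$ is \textbf{lazy} if it commutes with $m$. We
write $\Reg^1_L(H)$ for the group of invertible lazy forms $\mu$ on $H$
with $\mu(1)=1$. We write $\Reg^2_L(H)$ for the group of invertible lazy
forms $\sigma$ on $H\otimes H$ that are normalized, that is,
$\sigma(x,1)=\sigma(1,x)=\ep(x)$.
\end{definition}

By (R2) the group $\Reg^1_L(H)$ is abelian. Any normalized form $\sigma$
on $H\otimes H$ defines a \textbf{twisted product} on $H$, with unit $1$:
\[
x\cdot y=\sigma(x_1,y_1)\,x_2y_2,\qquad\text{so that}\quad
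\ep(x\cdot y)=\sigma(x,y).
\]
In this notation the usual left $2$-cocycle identity reads
\begin{equation}\label{cocycle}
\sigma(x\cdot y,z)=\sigma(x,y\cdot z),\qquad x,y,z\in H.
\end{equation}
It implies that the twisted product is associative, because
\[
(x\cdot y)\cdot z=\sigma(x_1\cdot y_1,z_1)\,x_2y_2z_2,\qquad
x\cdot(y\cdot z)=\sigma(x_1,y_1\cdot z_1)\,x_2y_2z_2 .
\]
The elements of $\Reg^2_L(H)$ satisfying \eqref{cocycle} are the
\textbf{lazy $2$-cocycles}, and their set is denoted by $Z^2_L(H)$. For
$\mu\in\Reg^1_L(H)$ put
\[
\partial\mu=(\mu\otimes\mu)*(\mu^{-1}\circ m).
\]

\begin{lemma}\label{group}
The set $Z^2_L(H)$ is a subgroup of $\Reg^2_L(H)$, and $\partial$ is a
group morphism from $\Reg^1_L(H)$ to the centre of $Z^2_L(H)$.
\end{lemma}
\pf The two sides of \eqref{cocycle} are the invertible forms
\[
D\sigma=(\sigma\otimes\ep)*(\sigma\circ(m\otimes\id)),\qquad
D'\sigma=(\ep\otimes\sigma)*(\sigma\circ(\id\otimes m)).
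\]
If $\omega$ is lazy, then $\omega\otimes\ep$ commutes with
$m\otimes\id$, hence with every $\sigma\circ(m\otimes\id)$. So $D$ is a
group morphism on $\Reg^2_L(H)$. The same holds for $D'$, and their
equalizer $Z^2_L(H)$ is a subgroup.

Let $\mu\in\Reg^1_L(H)$. The form $\mu\otimes\mu$ commutes with
$\id_{H\otimes H}$, hence with $m$ and with every form. The form
$\mu\circ m$ commutes with $m$ by (R1), and with every lazy form by (R2).
Thus $\mu\mapsto\mu\otimes\mu$ and $\mu\mapsto\mu\circ m$ are morphisms
into the centre of the group of all invertible lazy forms on $H\otimes H$,
and so is $\partial$. Finally $\partial\mu$ is normalized, and
$D\partial\mu$ and $D'\partial\mu$ both send $(x,y,z)$ to
$\mu(x_1)\mu(y_1)\mu(z_1)\mu^{-1}(x_2y_2z_2)$.\hfill$\Box$

\begin{definition}
Put $B^2_L(H)=\Img(\partial)$. The \textbf{lazy cohomology groups} of $H$
are
\[
H^1_L(H)=\Ker(\partial),\qquad H^2_L(H)=Z^2_L(H)/B^2_L(H).
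\]
\end{definition}

\section{The Kac-Schauenburg sequence}\label{KS}

Let $(B,A,\lu,\ru)$ be a matched pair of Hopf algebras and let
$H=B\bowtie A$ be its double crossed product
\cite[Definition 7.2.1, Theorem 7.2.2]{Ma}. The letters $a,a'$ will
denote elements of $A$, the letters $b,b'$ elements of $B$, and $x,y,z$
elements of $H$. We need only the following part of the definition. The
actions $\lu\colon A\otimes B\to B$ and $\ru\colon A\otimes B\to A$ are
coalgebra maps. As a coalgebra $H$ is $B\otimes A$. It contains
$B=B\otimes1$ and $A=1\otimes A$ as Hopf subalgebras, and
\begin{equation}\label{cross}
ba=b\otimes a,\qquad ab=(a_1\lu b_1)(a_2\ru b_2).
\end{equation}

\begin{definition}
A \textbf{central pairing} is an invertible form $\beta$ on $B\otimes A$
which is normalized, that is, $\beta(b,1)=\ep(b)$ and $\beta(1,a)=\ep(a)$,
and satisfies
\begin{align}
\beta(bb',a)&=\beta(b_1,a_1)\,\beta(b',a_2\ru b_2),\label{P1}\\
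\beta(b,aa')&=\beta(b_1,a'_1)\,\beta(a'_2\lu b_2,a),\label{P2}\\
\beta(b_1,a_1)\,a_2\lu b_2&=\beta(b_2,a_2)\,a_1\lu b_1,\label{P3}\\
\beta(b_1,a_1)\,a_2\ru b_2&=\beta(b_2,a_2)\,a_1\ru b_1.\label{P4}
\end{align}
We denote the set of central pairings by $\ZP(H)$.
\end{definition}

For a form $\beta$ on $B\otimes A$, and for
$(\phi_B,\phi_A)\in H^1_L(B)\times H^1_L(A)$, define
\begin{align*}
\sigma_\beta(ba,b'a')&=\ep(b)\,\beta(b',a)\,\ep(a'),\\
\Lambda(\phi_B,\phi_A)(b,a)&=\phi_A^{-1}(a_1)\,\phi_B^{-1}(b_1)\,
\phi_B(a_2\lu b_2)\,\phi_A(a_3\ru b_3).
\end{align*}
Let $\res$ denote restriction to $B$ and $A$. The result to be proved is
the following.

\begin{theorem}[{\cite[Theorem 4.2]{BC}}]\label{main}
The set $\ZP(H)$ is a group under convolution. For $\beta\in\ZP(H)$ the
form $\sigma_\beta$ is a lazy $2$-cocycle and, with $\Sigma(\beta)$
denoting its class, there is an exact sequence of groups
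\begin{multline*}
1\longrightarrow H^1_L(H)\xrightarrow{\ \res\ }H^1_L(B)\times H^1_L(A)
\xrightarrow{\ \Lambda\ }\ZP(H)\\
\xrightarrow{\ \Sigma\ }H^2_L(H)\xrightarrow{\ \res\ }
H^2_L(B)\times H^2_L(A).
\end{multline*}
\end{theorem}

We begin with the kernel-cokernel sequence, in a form suited to groups
that may not be abelian.

\begin{lemma}\label{kercoker}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be group morphisms such that
$f(X)$ is normal in $Y$ and $gf(X)$ is normal in $Z$. Then the sequence
\[
1\longrightarrow\Ker(f)\longrightarrow\Ker(gf)\xrightarrow{\ f\ }\Ker(g)
\longrightarrow Y/f(X)\xrightarrow{\ g\ }Z/gf(X)
\]
is exact, the unlabelled arrows being induced by inclusions.
\end{lemma}
\pf We have $\Ker(f)\subset\Ker(gf)$, $\ f(\Ker(gf))=\Ker(g)\cap f(X)$
and $g^{-1}(gf(X))=\Ker(g)\,f(X)$.\hfill$\Box$

\medskip

Let $K$ be the subgroup of $\Reg^1_L(H)$ consisting of the forms that
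restrict to $\ep$ on both $B$ and $A$. Define
\begin{align*}
\rho\colon Z^2_L(H)&\longrightarrow Z^2_L(B)\times K\times Z^2_L(A)\\
\sigma&\longmapsto(\sigma|_{B\otimes B},\ \sigma|_{B\otimes A},\
\sigma|_{A\otimes A}),
\end{align*}
where the middle component is read as a form on $H=B\otimes A$. That
component is lazy because $m$ restricts to $\id_H$ on $B\otimes A$, and it
lies in $K$ because $\sigma$ is normalized. By (R1), $\rho$ is a group
morphism.

\begin{lemma}\label{composite}
We have
\begin{align*}
\Ker(\rho\partial)&=\{\phi_B\otimes\phi_A\mid
\phi_B\in H^1_L(B),\ \phi_A\in H^1_L(A)\},\\
\Img(\rho\partial)&=B^2_L(B)\times K\times B^2_L(A).
\end{align*}
\end{lemma}
\pf Since $H$ is the tensor product coalgebra, the tensor product of lazy
forms on $B$ and $A$ is a lazy form on $H$. Hence every
$\mu\in\Reg^1_L(H)$ is uniquely of the form
$\kappa^{-1}*(\phi_B\otimes\phi_A)$ with $\kappa\in K$,
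$\phi_B\in\Reg^1_L(B)$ and $\phi_A\in\Reg^1_L(A)$, and all such triples
occur. Indeed we must take $\phi_B=\mu|_B$, $\phi_A=\mu|_A$ and
$\kappa=(\phi_B\otimes\phi_A)*\mu^{-1}$. Now
$\partial\mu(b,a)=\mu(b_1)\mu(a_1)\mu^{-1}(b_2a_2)=\kappa(ba)$, so
\[
\rho\partial\mu=(\partial\phi_B,\ \kappa,\ \partial\phi_A).
\]
Both assertions follow.\hfill$\Box$

\begin{lemma}\label{kernel}
The map $\beta\mapsto\sigma_\beta$ is a bijection from $\ZP(H)$ onto
$\Ker(\rho)$ and preserves convolution. Its inverse is
$\sigma\mapsto\sigma^\flat$, where $\sigma^\flat(b,a)=\sigma(a,b)$.
\end{lemma}
\pf On arbitrary forms, $\beta\mapsto\sigma_\beta$ and
$\sigma\mapsto\sigma^\flat$ are precompositions with coalgebra maps, and
$(\sigma_\beta)^\flat=\beta$. They therefore preserve convolution and
invertibility, and they also preserve normalization.

Let $\sigma\in\Ker(\rho)$. Its twisted product is associative and agrees
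with the product of $H$ on $B\otimes B$, $B\otimes A$ and $A\otimes A$.
Hence $b\cdot(b'a')=(b\cdot b')\cdot a'=bb'a'$, that is, $b\cdot x=bx$.
In the same way $x\cdot a=xa$. Consequently
\[
(ba)\cdot(b'a')=b\cdot(a\cdot b')\cdot a'=b\,(a\cdot b')\,a',
\]
and applying $\ep$ gives $\sigma=\sigma_\beta$ with $\beta=\sigma^\flat$.

Now let $\beta$ be any invertible normalized form and put
$\sigma=\sigma_\beta$. The three restrictions of $\sigma$ are trivial, so
it remains to prove that $\sigma$ is a lazy cocycle if and only if $\beta$
satisfies \eqref{P1}--\eqref{P4}. The definition of $\sigma_\beta$ gives
\begin{equation}\label{outer}
\sigma(bx,ya)=\ep(b)\,\sigma(x,y)\,\ep(a),\qquad
(bx)\cdot(ya)=b\,(x\cdot y)\,a,
\end{equation}
and the second formula holds for $m*\sigma$ as well as for the twisted
product $\sigma*m$. Thus laziness and the cocycle identity need only be
tested with the first argument in $A$ and the last argument in $B$.

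\smallskip
\noindent\textsl{Laziness.} Define $u,v\colon B\otimes A\to H$ by
$u(b,a)=a\lu b$ and $v(b,a)=a\ru b$. By \eqref{cross}, $\sigma$ is lazy if
and only if $\beta$ commutes with $u*v$. Composing $u*v$ with
$\id_B\otimes\ep$ and with $\ep\otimes\id_A$ gives back $u$ and $v$. So,
by (R2), this happens if and only if $\beta$ commutes with both $u$ and
$v$, which is \eqref{P3} and \eqref{P4}.

\smallskip
\noindent\textsl{The cocycle identity.} By \eqref{outer} we have
$b\cdot x=bx$ and $x\cdot a=xa$. By \eqref{cross} we have
$\sigma(ab,b')=\beta(b',a\ru b)$ and $\sigma(a,a'b)=\beta(a'\lu b,a)$.
Hence \eqref{cocycle} at $(a,b,b')$ is precisely \eqref{P1}, and
\eqref{cocycle} at $(a,a',b)$ is precisely \eqref{P2}. These two
conditions are therefore equivalent to \eqref{cocycle} for all $x,z\in H$
and all $y\in B\cup A$. When they hold, \eqref{outer} gives
\[
\sigma(x\cdot(ba),z)=\sigma((x\cdot b)\cdot a,z)
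=\sigma(x\cdot b,a\cdot z)=\sigma(x,b\cdot(a\cdot z))
=\sigma(x,(ba)\cdot z),
\]
which is \eqref{cocycle} for all $y$, since the elements $ba$ span
$H$.\hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} By Lemma \ref{kernel},
$\ZP(H)$ is a group isomorphic to $\Ker(\rho)$. Apply Lemma
\ref{kercoker} to
\[
\Reg^1_L(H)\xrightarrow{\ \partial\ }Z^2_L(H)\xrightarrow{\ \rho\ }
Z^2_L(B)\times K\times Z^2_L(A).
\]
The two images are normal by Lemmas \ref{group} and \ref{composite}. By
Lemmas \ref{composite} and \ref{kernel}, the resulting exact sequence has
the five groups of the theorem as its terms, and its first, third and
fourth arrows are $\res$, $\Sigma$ and $\res$. Its second arrow is
$(\phi_B,\phi_A)\mapsto(\partial(\phi_B\otimes\phi_A))^\flat$, whereas
\eqref{cross} shows that
\[
\Lambda(\phi_B,\phi_A)
=\bigl(\partial(\phi_B^{-1}\otimes\phi_A^{-1})\bigr)^\flat .
\]
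So $\Lambda$ is the second arrow preceded by inversion in the abelian
group $H^1_L(B)\times H^1_L(A)$. It is therefore a morphism into $\ZP(H)$
with the same kernel and image as that arrow.\hfill$\Box$

\begin{remark}{\rm
No antipode was used, so the theorem and its proof hold for matched pairs
of bialgebras. We have not addressed the terms beyond
$H^2_L(B)\times H^2_L(A)$ in the sequences of \cite{Kac}, \cite{GM} and
\cite{Sc}, which are not part of \cite[Theorem 4.2]{BC}.}
\end{remark}

When both actions are trivial, $H$ is the tensor product Hopf algebra. As
in \cite[Theorem 4.8]{BC}, the sequence then yields the Schur-Yamazaki
formula.

\begin{corollary}
For any Hopf algebras $A$ and $B$,
\[
H^2_L(B\otimes A)\cong H^2_L(B)\times H^2_L(A)\times\ZP(B\otimes A).
\]
\end{corollary}
\pf The formula for $\Lambda$ shows that it is trivial, so $\Sigma$ is
injective. Given $\omega_B\in Z^2_L(B)$ and $\omega_A\in Z^2_L(A)$, the
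form $(ba,b'a')\mapsto\omega_B(b,b')\,\omega_A(a,a')$ is a lazy cocycle.
This construction preserves convolution and sends
$(\partial\phi_B,\partial\phi_A)$ to $\partial(\phi_B\otimes\phi_A)$, so
it splits the last arrow of the sequence. Finally, \eqref{P3} and
\eqref{P4} now imply that each $\beta\in\ZP(H)$ commutes with
$\id_{B\otimes A}$. Then $\sigma_\beta$ commutes with $\id_{H\otimes H}$,
hence with every form. The split extension is thus central, and so it is a
direct product.\hfill$\Box$

\end{document}
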